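\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\R{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[A-priori bounds for the cubic NLS by interpolation]{A-priori bounds
for the 1-d cubic NLS below $L^2$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a-priori $H^s$ bounds of Koch and Tataru,
$s\geq-\frac16$, for the focusing and defocusing cubic Nonlinear
Schr\"odinger equation on the line. The bounds are global in time. They
follow from one commutation identity for the linear flow with potential
$|u|^2$, one product estimate, and interpolation.
\end{abstract}
\maketitle

\section{Introduction}

The cubic Nonlinear Schr\"odinger equation (NLS) on the real line,
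\begin{equation}\label{nls}
iu_t-u_{xx}+\sigma u|u|^2=0,\qquad u(0)=u_0,
\end{equation}
is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. In both cases
its $L^2$ theory is classical, see \cite{Ts} and \cite[Chapter 3]{Tao}.
Each $u_0\in L^2$ generates a unique global solution
$u\in C(\R;L^2)\cap L^4_{loc}(\R;L^\infty)$, and for each $t$ the map
$u_0\mapsto u(t)$ is continuous in $L^2$. If $u_0\in H^k$ for an integer
$k\geq 1$, then $u\in C(\R;H^k)$. We need no other facts about \eqref{nls}.
Solutions with data in $H^\infty=\bigcap_k H^k$ will be called smooth.

The scaling
\begin{equation}\label{scaling}
u^\lambda(x,t)=\lambda^{-1}u(\lambda^{-1}x,\lambda^{-2}t)
\end{equation}
places the critical regularity at $s=-\frac12$, well below $L^2$. However,
for $s<0$ the flow is not uniformly continuous on bounded sets of $H^s$
\cite{KPV,CCT1}, so $H^s$ bounds cannot be obtained by iteration. Our
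purpose is to give an elementary proof of the following result.

\begin{theorem}\label{main}
Let $s\geq-\frac16$ and $M>0$. There is a constant $C=C(s,M)$ such that,
whenever $u_0\in L^2$ and $\|u_0\|_{H^s}\leq M$, the solution
$u\in C(\R;L^2)$ of \eqref{nls} obeys
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s}.
\end{equation}
\end{theorem}

On a time interval depending on $M$, this is the main theorem of
Koch--Tataru~\cite{KT1}. Christ--Colliander--Tao~\cite{CCT2} independently
treated $s>-\frac1{12}$, and $s=-\frac14$ was reached in \cite{KT2}. These
papers combine refined space-time estimates with modified energies. Global
bounds for all $s>-\frac12$ were later derived from complete integrability
by Koch--Tataru~\cite{KT3} and by Killip--Vi\c{s}an--Zhang~\cite{KVZ}. See
also \cite{HKV} for well-posedness in this range, and \cite{IMT} for a
recent approach to the defocusing problem which avoids integrability.

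The simplest earlier proof known to us is the one in \cite{KVZ}, which also
applies on the circle. There the logarithm of a perturbation determinant is
expanded in a series of traces, which is controlled by Hilbert--Schmidt
estimates and differentiated term by term. The $H^s$ norm is then assembled
from many values of the spectral parameter, and a continuity argument keeps
the series convergent. The proof below has no traces, series or spectral
parameter, and it needs neither smallness nor a continuity argument. With a
few more lines it covers all $s>-\frac12$, see Remark~\ref{full}.

Instead of looking for an energy, we fix a smooth solution $u$ and estimate
all solutions of the linear equation
\begin{equation}\label{lin}
Sf=0,\qquad S=i\partial_t-\partial_x^2+\sigma|u|^2 ,
\end{equation}
one of which is $u$ itself. We write $U(t)$ for the map $f(0)\mapsto f(t)$,
and set
\[
\partial^{-1}q(x)=\int_{-\infty}^x q(y)\,dy,\qquad
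K_vf=v\,\partial^{-1}(\bar vf).
\]
The algebraic part of the proof is that $U(t)$ commutes with $\partial_x$
up to terms involving $K$.

\begin{proposition}\label{pflow}
Let $u$ be a smooth solution. Then $U(t)$ is unitary on $L^2$, it is bounded
and invertible on $H^k$ for each integer $k\geq0$, and $u(t)=U(t)u_0$.
Moreover, on $H^\infty$ we have
\begin{equation}\label{comm}
\Big(\partial_x-\frac\sigma2K_{u(t)}\Big)U(t)
=U(t)\Big(\partial_x-\frac\sigma2K_{u_0}\Big).
\end{equation}
\end{proposition}

The analytic part is that $K_v$ has order less than one, even if $v$ is
only measured in a negative Sobolev space.

\begin{proposition}\label{pcubic}
Let $v,f\in H^\infty$. Then
\begin{align}
\|K_vf\|_{H^{-b}}&\lesssim\|v\|_{H^{-a}}^2\|f\|_{H^b},
&&0<a<b<\tfrac12, \label{kneg}\\
\|K_vf\|_{H^k}&\lesssim\|v\|_{H^k}^2\|f\|_{H^k},
&&k=0,1,2,\dots \label{kpos}
\end{align}
\end{proposition}

Here and below, implicit constants depend only on the Sobolev exponents.
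For a fixed time $t$ we denote
\[
N_r=\max\big\{\|U(t)\|_{H^r\to H^r},\ \|U(t)^{-1}\|_{H^r\to H^r}\big\}.
\]
The two propositions bound $N_{1-b}$ by $N_b$, while interpolation bounds
$N_b$ by a power of $N_{1-b}$ which is less than one. This leads to

\begin{proposition}\label{pprop}
Let $u$ be a smooth solution and $t\in\R$.

a) If $0<a<b<\frac12$ and $|r|\leq1-b$, then
\[
N_r\lesssim B^{\frac{|r|}{1-2b}},\qquad
B=1+\|u_0\|_{H^{-a}}^2+\|u(t)\|_{H^{-a}}^2 .
\]

b) If $k\geq0$ is an integer, $\|u_0\|_{H^k}\leq M$ and $|r|\leq k+1$, then
$N_r\leq C(k,M)$.
\end{proposition}

The identity \eqref{comm} is not new. It is the Lax equation for the scalar
operator $\partial+q\partial^{-1}r$, which appears when NLS is viewed as a
constrained KP flow \cite{KSS,CL,OS}. Lax operators of a similar form give
Sobolev bounds of positive order for the Calogero--Moser derivative NLS in
G\'erard--Lenzmann~\cite{GL} and Killip--Laurens--Vi\c{s}an~\cite{KLV}, and
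for the intermediate NLS in Chapouto--Forlano--Laurens~\cite{CFL}. These
are the works closest to ours in method; they use conserved quantities of
the form $\langle u,\varphi(L)u\rangle$, where $L$ is the Lax operator.
Writing a nonlinear solution through the propagator of its own potential is
central to the perturbative theory of Hadama~\cite{Ha}, and interpolation
against unitarity is familiar for time dependent potentials, see
\cite{Bo}. What we add, as far as we know, is the use of \eqref{comm} below
$L^2$, by means of \eqref{kneg} and of the self-improving inequality behind
Proposition~\ref{pprop}.

The three propositions are proved, in order, in Sections~\ref{sflow},
\ref{scubic} and~\ref{sprop}. We end the introduction by deducing the
theorem from them.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $u$ is smooth, and fix $t$. Since $u(t)=U(t)u_0$, it is
enough to show that $N_s\leq C(s,M)$. For $s\geq0$ this is
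Proposition~\ref{pprop}(b), with $k$ the integer part of $s$.

For $-\frac16\leq s<0$ we use part (a) with $a=\frac16$ and $b=\frac14$,
which gives $N_r\lesssim B^{\frac13}$ for $|r|\leq\frac16$. As
$\|u_0\|_{H^{-1/6}}\leq M$, we get
$\|u(t)\|_{H^{-1/6}}\lesssim B^{\frac13}M$. Inserting this in the
definition of $B$ yields
\[
B\lesssim(1+M^2)B^{\frac23}.
\]
Therefore $N_s\lesssim B^{\frac13}\lesssim1+M^2$.

For general data, let $u^{(n)}$ be the smooth solution whose data is the
restriction of $u_0$ to the frequencies $|\xi|\leq n$. This truncation does
not increase the $H^s$ norm, and $u^{(n)}(t)\to u(t)$ in $L^2$. Hence
\eqref{bound} passes to the limit by Fatou's lemma on the Fourier side.
\end{proof}

\section{The linear flow}\label{sflow}

Here we prove Proposition~\ref{pflow}. Multiplication by $|u(t)|^2$ is a
bounded operator on $H^k$ which depends continuously on $t$. By Duhamel's
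formula, \eqref{lin} is therefore well-posed in $H^k$, forward and backward
from any time. So $U(t)$ is bounded and invertible on $H^k$, and
$u(t)=U(t)u_0$ by uniqueness. The potential is real, so the $L^2$ norm is
preserved and $U(t)$ is unitary.

Now let $f$ solve \eqref{lin} with $f(0)\in H^\infty$, and put
$F=\partial^{-1}(\bar uf)$. For all $k$ we have $u,f\in C^1(\R;H^k)$, hence
$\bar uf\in C^1(\R;W^{k,1})$ and $F\in C^1(\R;W^{k,\infty})$. This
justifies the following computation. Since $Su=Sf=0$,
\[
i(\bar uf)_t=\bar uf_{xx}-\bar u_{xx}f=(\bar uf_x-\bar u_xf)_x .
\]
Integrating in $x$ and subtracting $F_{xx}=\bar uf_x+\bar u_xf$ gives
$iF_t-F_{xx}=-2\bar u_xf$. Consequently
\[
S(uF)=(Su)F+u(iF_t-F_{xx})-2u_xF_x=-2(|u|^2)_xf .
\]
On the other hand, differentiating \eqref{lin} gives
\[
S(f_x)=-\sigma(|u|^2)_xf .
\]
Thus $g=f_x-\frac\sigma2uF$ also solves \eqref{lin}. By uniqueness
$g(t)=U(t)g(0)$, which is \eqref{comm}. \qed

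\section{The cubic estimates}\label{scubic}

We turn to Proposition~\ref{pcubic}. We write
$\|f\|_{H^r}=\|\langle\xi\rangle^r\hat f\|_{L^2}$, where
$\langle\xi\rangle=(1+\xi^2)^{\frac12}$. Here and in the next section we
use the standard interpolation inequality \cite[Chapter 5]{BL}: if $T$ is
bounded on $L^2$ and on $H^\rho$, then
\begin{equation}\label{interp}
\|T\|_{H^{\theta\rho}\to H^{\theta\rho}}\leq
\|T\|_{L^2\to L^2}^{1-\theta}\|T\|_{H^\rho\to H^\rho}^{\theta},
\qquad 0\leq\theta\leq1 .
\end{equation}

Let $F=\partial^{-1}(\bar vf)$, so that $K_vf=vF$. By the Leibniz rule,
\[
\|F\|_{W^{k,\infty}}\lesssim\|\bar vf\|_{W^{k,1}}
\lesssim\|v\|_{H^k}\|f\|_{H^k},\qquad
\|vF\|_{H^k}\lesssim\|v\|_{H^k}\|F\|_{W^{k,\infty}},
\]
which proves \eqref{kpos}. For \eqref{kneg} we measure $F$ instead in the
space
\[
Z=H^{\frac12}+W^{1,\infty},\qquad
\|\phi\|_Z=\inf_{\phi=\phi_1+\phi_2}
\big(\|\phi_1\|_{H^{1/2}}+\|\phi_2\|_{W^{1,\infty}}\big).
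\]

\begin{lemma}\label{lmult}
If $0<a<b<\frac12$ then $\|\phi f\|_{H^a}\lesssim\|\phi\|_Z\|f\|_{H^b}$.
\end{lemma}

\begin{proof}
A function $\phi\in W^{1,\infty}$ is a bounded multiplier on $L^2$ and on
$H^1$, hence on $H^a$ by \eqref{interp}. For $\phi\in H^{\frac12}$, the
Cauchy--Schwarz inequality gives
\[
|\widehat{\phi f}(\xi)|^2\lesssim J(\xi)\int
\langle\xi-\eta\rangle|\hat\phi(\xi-\eta)|^2
\langle\eta\rangle^{2b}|\hat f(\eta)|^2\,d\eta ,
\]
where, after splitting the integral at $|\eta|=\frac12|\xi|$ and
$|\eta|=2|\xi|$,
\[
J(\xi)=\int\frac{d\eta}{\langle\xi-\eta\rangle\langle\eta\rangle^{2b}}
\lesssim\frac{\log(2+|\xi|)}{\langle\xi\rangle^{2b}}
\lesssim\langle\xi\rangle^{-2a}.
\]
It remains to multiply by $\langle\xi\rangle^{2a}$ and integrate in $\xi$.
\end{proof}

\begin{lemma}\label{lprim}
Let $q\in L^1\cap L^2$, and suppose that $|\int q\phi\,dx|\leq A\|\phi\|_Z$
for all $\phi\in Z$. Then $\|\partial^{-1}q\|_Z\lesssim A$.
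\end{lemma}

\begin{proof}
Let $P$ be a Fourier multiplier with an even symbol $p\in C_c^\infty$ which
equals $1$ near the origin. We test first with $\phi\in H^{\frac12}$, and
then with $\phi=Ph$, $h\in L^\infty$, for which
$\|\phi\|_{W^{1,\infty}}\lesssim\|h\|_{L^\infty}$. This gives
\[
\|q\|_{H^{-1/2}}\lesssim A,\qquad\|Pq\|_{L^1}\lesssim A .
\]
The function $\partial^{-1}(1-P)q$ has Fourier transform
$(1-p)\hat q/(i\xi)$, since $(1-P)q$ has only one primitive which vanishes
at $-\infty$. So its $H^{\frac12}$ norm is $\lesssim A$. For the low
frequencies, Bernstein's inequality gives
\[
\|\partial^{-1}Pq\|_{W^{1,\infty}}\lesssim\|Pq\|_{L^1}+\|Pq\|_{L^\infty}
\lesssim A. \qedhere
\]
\end{proof}

By Lemma~\ref{lmult} we have
\[
\Big|\int\bar vf\phi\,dx\Big|\leq\|v\|_{H^{-a}}\|\phi f\|_{H^a}
\lesssim\|v\|_{H^{-a}}\|f\|_{H^b}\|\phi\|_Z ,
\]
so Lemma~\ref{lprim} shows that
$\|F\|_Z\lesssim\|v\|_{H^{-a}}\|f\|_{H^b}$. Using Lemma~\ref{lmult} once
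more, we obtain for all $g\in H^b$
\[
\Big|\int vFg\,dx\Big|\lesssim\|v\|_{H^{-a}}\|F\|_Z\|g\|_{H^b}
\lesssim\|v\|_{H^{-a}}^2\|f\|_{H^b}\|g\|_{H^b}.
\]
This is \eqref{kneg}. \qed

\section{The propagation of Sobolev norms}\label{sprop}

It remains to prove Proposition~\ref{pprop}. We abbreviate $U=U(t)$. Since
$U^*=U^{-1}$, duality gives $N_{-r}=N_r$, and $N_0=1$. By
Proposition~\ref{pflow} and \eqref{interp}, every $N_r$ is finite and
\begin{equation}\label{convex}
N_r\leq N_\rho^{|r|/\rho},\qquad |r|\leq\rho,\quad \rho>0 .
\end{equation}
Next, $\|g\|_{H^{r+1}}\leq\|g\|_{H^r}+\|g_x\|_{H^r}$. We apply this to
$g=Uf$ with $f\in H^\infty$, and use \eqref{comm} to compute $g_x$. The
result is
\begin{equation}\label{step}
\|Uf\|_{H^{r+1}}\lesssim N_r\big(\|f\|_{H^{r+1}}+\|K_{u_0}f\|_{H^r}\big)
+\|K_{u(t)}Uf\|_{H^r}.
\end{equation}
Multiplying \eqref{comm} on both sides by $U^{-1}$ shows that \eqref{step}
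also holds for $U^{-1}$, with $u_0$ and $u(t)$ interchanged.

\medskip
{\bf Part (a).} We take $r=-b$ in \eqref{step}. By \eqref{kneg}, and since
$b<1-b$,
\[
\|K_{u_0}f\|_{H^{-b}}\lesssim B\|f\|_{H^{1-b}},\qquad
\|K_{u(t)}Uf\|_{H^{-b}}\lesssim B\|Uf\|_{H^b}\leq BN_b\|f\|_{H^{1-b}} .
\]
The same estimates apply to $U^{-1}$. Recalling that $N_{-b}=N_b$ and using
\eqref{convex}, we arrive at
\[
N_{1-b}\lesssim BN_b\leq BN_{1-b}^{\frac b{1-b}}.
\]
The last exponent is less than one and $N_{1-b}$ is finite, so
$N_{1-b}\lesssim B^{\frac{1-b}{1-2b}}$. Now (a) follows from \eqref{convex}.

\medskip
{\bf Part (b).} For integers $0\leq j\leq k$ we have
$\|u(t)\|_{H^j}\leq N_jM$. Hence \eqref{step} with $r=j$ and \eqref{kpos}
give
\[
N_{j+1}\lesssim N_j\big(1+M^2+N_j^2M^2\big).
\]
Starting from $N_0=1$, this bounds $N_{k+1}$ in terms of $k$ and $M$, and
(b) follows from \eqref{convex}. \qed

\medskip
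The proof of Theorem~\ref{main} is now complete. We close by recovering the
full range of \cite{KT3,KVZ} on the line.

\begin{remark}\label{full}
Theorem~\ref{main} holds for all $s>-\frac12$.
\end{remark}

\begin{proof}
As before we may assume that $u$ is smooth. Let $s=-a$ with $0<a<\frac12$,
fix $b\in(a,\frac12)$, and set $y(t)=\|u(t)\|_{H^{-a}}$. By
Proposition~\ref{pprop}(a) there is $C_1\geq1$ such that
$y(t)\leq C_1y(0)$ whenever $y(0)\leq1$ and $y(t)\leq1$. If
$y(0)\leq(2C_1)^{-1}$, then the continuous function $y$ never takes the
value $1$, and so $y(t)\leq C_1y(0)$ for all $t$.

For large data we use \eqref{scaling}. If $\lambda\geq1$ then
\[
\lambda^{-\frac12}y(t)\leq\|u^\lambda(\lambda^2t)\|_{H^{-a}}
\leq\lambda^{a-\frac12}y(t).
\]
With $\lambda=(1+2C_1M)^{\frac2{1-2a}}$ the small data bound applies to
$u^\lambda$, and it gives $y(t)\leq C_1\lambda^ay(0)$.
\end{proof}

\end{document}
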